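\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ann{\operatorname{Ann}}

\begin{document}

\title{A short proof of stability for symplectic and contact pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the stability theorems of Bande, Ghiggini and
Kotschick. For symplectic pairs, necessity and sufficiency are read off
together from one isomorphism of vector bundles. The four theorems
involving contact structures follow from a single argument that uses no
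Reeb vector fields. We also show by an example that constancy of a basic
cohomology class has to be understood with primitives depending smoothly
on the parameter, as it is in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Two closed two-forms of constant rank make up a symplectic pair if their
kernels are complementary subbundles of the tangent bundle~\cite{KM,BK}.
Replacing one or both forms by a hyperplane field of constant class
leads to contact-symplectic and contact-contact structures, which
include those defined by contact-symplectic and contact pairs. Bande,
Ghiggini and Kotschick~\cite{BGK} extended the theorems of
Gray~\cite{Gray} and Moser~\cite{Moser} to all of these: a family with
fixed characteristic foliations comes from an isotopy exactly when the
basic cohomology classes of its closed two-forms are constant. The
purpose of this paper is to simplify the proofs.

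The method of~\cite{BGK} is to add up the equations for the two halves
of the structure, solve the sum, and then show that the solution
satisfies each equation separately. In the contact cases, solving the
sum requires Reeb vector fields, a Reeb distribution and multipliers
built from them, and the separation requires a lemma on the ideal of the
characteristic foliation. For symplectic pairs Bande and
Kotschick~\cite{BKrec} later gave a second proof. It passes to the sum
and the difference of the two forms, uses a recursion operator to match
their Moser vector fields, and translates the resulting condition back
into basic cohomology.

We never combine the two equations. Each of them concerns only the class
of the unknown vector field modulo one of the two foliations, and since
the foliations are complementary, the two classes can be prescribed
independently. For symplectic pairs this identifies the isotopies with
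the families of basic primitives, and so proves both directions of the
main theorem of~\cite{BGK} in one step. The earlier proofs of that
theorem were already short. The saving is larger in the contact cases,
where all the auxiliary objects just mentioned disappear.

Constructing an isotopy from its generating vector field is Moser's
idea, and the equation we use for each single half is known. For one
hyperplane field of constant class see Montgomery and
Zhitomirskii~\cite{MZ}, and also~\cite{GT}; for one closed two-form of
corank one see Hajduk and Walczak~\cite{HW}. The observation that a
primitive of a basic two-form is basic as soon as it vanishes on the
leaves is from~\cite{BGK}. Our proofs do not rely on any result of
these papers.

One point of interpretation needs care. The proof in~\cite{BGK} takes
constancy of a basic class to provide primitives that are smooth in the
parameter, and we use the word in the same sense. This is forced:
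Example~\ref{ex} shows that the theorem is false if one assumes only
that the classes agree for each value of the parameter.
Proposition~\ref{p:pointwise} says exactly what that weaker assumption
gives. Neither is needed for the stability theorems. In leafwise
cohomology, a similar lack of smooth primitives was found by
Bertelson~\cite{Be}, using Liouville foliations of the torus.

\section{Preliminaries on isotopies and basic cohomology}

Throughout, $M$ is a closed manifold and $t\in[0,1]$. A family is smooth
if it is smooth on $[0,1]\times M$. Isotopies $\varphi_t$ are smooth
and start at the identity. They correspond bijectively to smooth
families of vector fields $X_t$ through
$\dot\varphi_t=X_t\circ\varphi_t$, and for a smooth family of forms
$\theta_t$ Cartan's formula gives
\begin{equation}\label{eq:cartan}
\frac{d}{dt}\,\varphi_t^*\theta_t=
\varphi_t^*\bigl(\dot\theta_t+d\,i_{X_t}\theta_t+i_{X_t}d\theta_t\bigr)\ .
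\end{equation}

A form $\theta$ is basic for a foliation $\FF$ if $i_Y\theta=0$ and
$i_Yd\theta=0$ for all $Y\in T\FF$. The cohomology of the complex of
basic forms is denoted by $H^*_b(\FF)$. A closed two-form of constant
rank is basic for its kernel foliation.

\begin{definition}\label{d:const}
Let $\omega_t$ be a smooth family of closed basic two-forms. The class
$[\omega_t]\in H^2_b(\FF)$ is \emph{constant} if
$\dot\omega_t=d\lambda_t$ for a smooth family of basic one-forms
$\lambda_t$. Equivalently, $\omega_t-\omega_0=d\gamma_t$ for a smooth
family of basic one-forms $\gamma_t$. The class is \emph{pointwise
constant} if such a $\gamma_t$ exists for each $t$, with no condition on
its dependence on $t$.
\end{definition}

For the de Rham cohomology of $M$ the two notions agree by Hodge theory.
For basic cohomology, the first is the one that the proofs in~\cite{BGK}
use as a hypothesis and obtain as a conclusion.

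\section{Moser's theorem for symplectic pairs}

The following is Theorem~1 of~\cite{BGK}, in the numbering of the arXiv
text.

\begin{theorem}\label{t:symp}
Suppose that the symplectic pairs $(\omega_t,\eta_t)$ on the closed
manifold $M$ vary smoothly, with fixed foliations $\GG=\Ker\omega_t$ and
$\FF=\Ker\eta_t$. An isotopy satisfying $\varphi_t^*\omega_t=\omega_0$
and $\varphi_t^*\eta_t=\eta_0$ exists if and only if
$[\omega_t]\in H^2_b(\GG)$ and $[\eta_t]\in H^2_b(\FF)$ are constant.
\end{theorem}

\begin{proof}
Writing $\Ann$ for the annihilator in $T^*M$, consider
$$
\Phi_t\colon TM\longrightarrow\Ann(T\GG)\oplus\Ann(T\FF)\ ,\qquad
v\longmapsto(-i_v\omega_t,\,-i_v\eta_t)\ .
$$
Its kernel is $T\GG\cap T\FF=0$ and both bundles have rank $\dim M$, so
it is an isomorphism, smooth in $t$. By~\eqref{eq:cartan}, the flow of
$X_t$ has the required properties if and only if $\Phi_t(X_t)$ is a pair
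of primitives for $(\dot\omega_t,\dot\eta_t)$. Thus the required
isotopies correspond bijectively to the smooth pairs of primitives
vanishing on $T\GG$ and $T\FF$ respectively. These are exactly the basic
primitives, because their differentials $\dot\omega_t$ and $\dot\eta_t$
are annihilated by the fixed bundles $T\GG$ and $T\FF$ respectively.
\end{proof}

The rest of this section concerns the hypothesis. If the classes are only
pointwise constant, each pair in the family is still isotopic to the
initial one.

\begin{proposition}\label{p:pointwise}
For a family as in Theorem~\ref{t:symp}, the two basic classes are
pointwise constant if and only if for each $t$ there is an isotopy
$\psi_u$, $u\in[0,1]$, preserving $\FF$ and $\GG$, with
$\psi_1^*\omega_t=\omega_0$ and $\psi_1^*\eta_t=\eta_0$.
\end{proposition}

\begin{proof}
Call two parameter values equivalent if their pairs are related by the
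time-one map of an isotopy preserving both foliations. This is an
equivalence relation. Fix $t$. For $s$ close to $t$, compactness of $M$
ensures that
$$
(1-u)(\omega_t,\eta_t)+u(\omega_s,\eta_s)\ ,\qquad u\in[0,1]\ ,
$$
are symplectic pairs with foliations $\GG$ and $\FF$. Their
$u$-derivatives do not depend on $u$, so pointwise constancy provides
basic primitives that do not depend on $u$ either. By
Theorem~\ref{t:symp}, $s$ is equivalent to $t$. The equivalence classes
are therefore open in $[0,1]$, and there is only one.

For the converse, apply Theorem~\ref{t:symp} to the family
$(\psi_u^{-1})^*(\omega_0,\eta_0)$, which has fixed foliations and ends
at $(\omega_t,\eta_t)$.
\end{proof}

These diffeomorphisms cannot always be chosen smoothly in $t$. In the
following example a small amount of area has to pass through a gap that
is very much smaller.

\begin{example}\label{ex}
We construct a smooth family of symplectic pairs on a closed
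four-manifold, with fixed foliations and pointwise constant basic
classes, which is not induced by an isotopy.

\emph{The holonomy.} Choose a smooth function
$h\colon\R/\Z\to[0,\frac14]$ such that
$$
h(x)=e^{-1/x}\sin^2(\pi/x)+e^{-1/x^3}
$$
for small $x>0$. This is possible because the right-hand side is flat at
$0$. Let $\tau\colon\R/\Z\to\R$ be smooth and supported in
$[-\frac14,0]$, with $\tau'\neq0$ on a dense subset of that interval. On
$T^2=\R^2/\Z^2$ define area-preserving diffeomorphisms
$$
S(x,y)=(x+\tau(y),y)\ ,\qquad P(x,y)=(x,y+\tfrac14+h(x))\ ,\qquad
\psi=S\circ PSP^{-1}\ .
$$
The annuli $A=\{-\frac14\le y\le0\}$ and
$P(A)=\{h(x)\le y\le h(x)+\frac14\}$ have disjoint interiors. The map
$\psi$ equals $S$ on the first, $PSP^{-1}$ on the second, and the
identity elsewhere.

Let $\gamma=p\,dx+q\,dy$ be a $\psi$-invariant one-form. On $A$, the
equation $(S^m)^*\gamma=\gamma$ reads
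$$
p\circ S^m=p\ ,\qquad q-q\circ S^m=m\tau'p\ .
$$
Since $q$ is bounded and $m$ is arbitrary, $\tau'p=0$, and so $p=0$ on
$A$. The same applies to $P^*\gamma$. Hence $\gamma$ restricts to zero
on the curves $y=0$ and $y=h(x)$. For large $n$ the region
$$
R_n=\{\tfrac1{n+1}\le x\le\tfrac1n\ ,\ 0\le y\le h(x)\}
$$
has vertical sides of length at most $e^{-n^3}$, and Stokes' theorem
yields
\begin{equation}\label{eq:neck}
\Bigl|\int_{R_n}d\gamma\,\Bigr|\le 2e^{-n^3}\|\gamma\|_{C^0}\ .
\end{equation}

\emph{The forms.} We have $h(x)\ge\frac12e^{-n-1}$ when
$1/x\in[n+\frac14,n+\frac34]$, so for large $n$ the interior of $R_n$
contains a square of side $e^{-2n}$. Rescaling a fixed bump form gives a
two-form $\rho_n$ supported in this square, with
$$
\int\rho_n=e^{-n^2}\ ,\qquad
\|\rho_n\|_{C^k}\le C_k\,e^{2(k+2)n-n^2}\ .
$$
Take a smooth function $\chi$ supported in $(\frac34,\frac32)$ with
$\chi(1)=1$, and set
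$$
\omega_t=dx\wedge dy+\sum_{n\ge n_0}\chi(2^nt)\,(\rho_n-\rho_{n+1})\ .
$$
Because of the factor $e^{-n^2}$, the series converges in every $C^k$
norm on $[0,1]\times T^2$. For large $n_0$ it defines a smooth family of
area forms. At each $t$ at most one summand is non-zero.

The form $\rho_n-\rho_{n+1}$ has integral zero and compact support in
the connected open set $U=\{0<x<1/n_0,\ 0<y<h(x)\}$. It therefore has a
primitive with compact support in $U$. As $\psi$ is the identity on $U$,
each $\omega_t$ is invariant and each $\omega_t-\omega_0$ has an
invariant primitive. However, if $\gamma_t$ is any invariant primitive
of $\omega_t-\omega_0$, then~\eqref{eq:neck} gives
$$
\|\gamma_t\|_{C^0}\ge\tfrac12\,e^{n^3-n^2}\qquad\text{for }t=2^{-n}\ .
$$
So no family of invariant primitives is bounded, and in particular none
is smooth.

\emph{The pairs.} Let $N$ be the mapping torus of $\psi$, with
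suspension coordinate $s$, and let $M=N\times S^1$, with coordinate $z$
on the last factor. The forms $\omega_t$ descend to $M$, where they make
up symplectic pairs with $\eta=ds\wedge dz$. Their kernel $\GG$ is
spanned by $\partial_s$ and $\partial_z$ for all $t$, and its basic
forms are exactly those induced by $\psi$-invariant forms on $T^2$.
Thus $[\omega_t]\in H^2_b(\GG)$ is pointwise constant, but is not
constant in the sense of Definition~\ref{d:const}. By
Theorem~\ref{t:symp} no isotopy induces the family $(\omega_t,\eta)$.
\end{example}

\section{Gray's theorem for contact-symplectic and contact-contact structures}

A hyperplane field $\xi=\Ker\alpha$ has constant class if
$d\alpha|_\xi$ has constant rank $2h$. This means that
$\alpha\wedge(d\alpha)^h$ has no zeros and
$\alpha\wedge(d\alpha)^{h+1}=0$. Its characteristic distribution is
$$
\Ker(d\alpha|_\xi)=\Ker\bigl(\alpha\wedge(d\alpha)^h\bigr)\ .
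$$
The characteristic distribution of a closed two-form $\eta$ of constant
rank $2k$ is $\Ker\eta=\Ker\eta^k$.

\begin{definition}[\cite{BGK}]
A hyperplane field of constant class and a closed two-form of constant
rank form a \emph{contact-symplectic structure} if their characteristic
distributions are complementary. Two hyperplane fields of constant class
with complementary characteristic distributions form a
\emph{contact-contact structure}.
\end{definition}

The forms $\alpha\wedge(d\alpha)^h$ and $\eta^k$ are decomposable at
each point. Complementarity is therefore the same as the condition
in~\cite{BGK} that the product of the forms belonging to the two halves
be a volume form. Contact-symplectic pairs and contact pairs are the
special cases in which each hyperplane field is given by a form with
$(d\alpha)^{h+1}=0$. The next statement thus contains Theorems~3--6
of~\cite{BGK}.

\begin{theorem}\label{t:contact}
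Consider smooth families on the closed manifold $M$ whose characteristic
distributions do not depend on $t$.
\begin{enumerate}
\item[(a)] For contact-symplectic structures $(\Ker\alpha_t,\eta_t)$, an
isotopy with $\varphi_t^*\alpha_t=f_t\alpha_0$ and
$\varphi_t^*\eta_t=\eta_0$ exists if and only if
$[\eta_t]\in H^2_b(\FF)$ is constant, where $\FF=\Ker\eta_t$.
\item[(b)] For contact-contact structures $(\Ker\alpha_t,\Ker\beta_t)$,
an isotopy with $\varphi_t^*\alpha_t=f_t\alpha_0$ and
$\varphi_t^*\beta_t=g_t\beta_0$ always exists.
\end{enumerate}
Here $f_t$ and $g_t$ stand for smooth families of nowhere vanishing
functions.
\end{theorem}

\begin{proof}
The condition in (a) is necessary, since by~\eqref{eq:cartan} the forms
$-i_{X_t}\eta_t$ are basic primitives of $\dot\eta_t$. To construct the
isotopies, put
$$
(D_t,B_t,\lambda_t)=
\begin{cases}
(TM,\ \eta_t,\ \text{a smooth basic primitive of }\dot\eta_t)
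&\text{for a half }\eta_t\ ,\\
(\Ker\alpha_t,\ d\alpha_t,\ \dot\alpha_t)
&\text{for a half }\Ker\alpha_t\ ,
\end{cases}
$$
and impose, for each of the two halves, the condition
\begin{equation}\label{eq:half}
X_t\in D_t\ ,\qquad (i_{X_t}B_t+\lambda_t)|_{D_t}=0\ .
\end{equation}
This suffices. Indeed, in the first case~\eqref{eq:cartan} gives
$\frac{d}{dt}\varphi_t^*\eta_t=0$. In the second it shows that
$\frac{d}{dt}\varphi_t^*\alpha_t$ is a multiple of
$\varphi_t^*\alpha_t$, so that $\varphi_t^*\alpha_t=f_t\alpha_0$ with
$f_t>0$.

Let $K$ be the characteristic distribution of a half. Then $B_t$ induces
a non-degenerate form on $D_t/K$, and $\lambda_t$ vanishes on $K$. In
the second case the latter holds because $\alpha_t|_K=0$ for all $t$.
So~\eqref{eq:half} says precisely that $X_t$ modulo $K$ is a certain
section of $D_t/K\subset TM/K$, smooth in all variables. The other half
prescribes $X_t$ modulo its own characteristic distribution $K'$. Since
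$$
TM\longrightarrow TM/K\oplus TM/K'
$$
is an isomorphism, exactly one smooth $X_t$ satisfies both conditions.
\end{proof}

\begin{remark}
The contact-symplectic pairs $(ds,\omega_t)$ on the three-manifold $N$
of Example~\ref{ex} show that in (a), too, pointwise constancy would not
be enough.
\end{remark}

\end{document}
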